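\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,caption}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parag}[thm]{}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Kuranishi spaces and smoothings of Gorenstein\\ weighted projective threefolds}
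\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Kuranishi space, with its scheme structure, of each of the
$14$ Gorenstein weighted projective threefolds $\P$, and we list all their
smoothings. Six of these Kuranishi spaces are reducible, and three are
non-reduced. We deduce exactly which smoothings of a general anticanonical
$K3$ surface extend to deformations of $\P$. In ten cases all of them do; this
was known in eight. In three cases, those which extend form two branches of the
Noether--Lefschetz locus. For $\P(1,6,14,21)$ none does, and $\P$ is not
smoothable.
\end{abstract}

\section{Introduction}

Let $\P\subset\P^{g+1}$ be one of the $14$ Gorenstein weighted projective
threefolds, anticanonically embedded (Table~\ref{tab:list}). A general
hyperplane section is a polarized $K3$ surface $(S,L)$ with canonical
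singularities. The main theorem of Dedieu and Sernesi \cite[Thm.~5.2]{DS} says
that an extension of such a surface deforms along a given smoothing $(S_t)$.
It requires conditions on the genus, the Clifford index and the syzygies, and
it requires $\alpha(S_t)=h^0(N_{S_t/\P^g}(-1))-g-1$ to be constant. For a
general smoothing the last hypothesis holds in eight cases, \#1--\#7 and \#9,
and $\P$ then deforms to an extension of a general $K3$ surface of the same
genus and index. The other six cases are left open in \cite{DS}.

Here we solve the problem in all $14$ cases, with no hypothesis on the
smoothing. We first find the equations of the Kuranishi space $\Def(\P)$
(Theorem~\ref{T:kur}). It is singular precisely in the six cases where $\alpha$
jumps, and non-reduced precisely in cases \#12, \#13 and \#14. We then identify
its smoothing components (Theorem~\ref{T:fibres}). In particular
$\P(2,3,10,15)$ has exactly two, which lead to the Fano threefolds 2-22 and
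3-13 of Mori and Mukai, while $\P(1,6,14,21)$ has none.

The outcome for the anticanonical divisor is Theorem~\ref{T:ext}. In cases
\#1--\#10, every deformation of $(S,L)$, over any germ of complex space, extends
to $\P$. In cases \#11--\#13, a smoothing extends if and only if it lies in one
of two smooth germs, of codimensions $1$ and $2$ in $\Def(S,L)$. In case \#14 no
smoothing extends. Thus the conclusion of \cite{DS} holds for ten spaces and
fails for the other four. Our results concern these $14$ threefolds; we make no
claim about arbitrary extensions of $K3$ surfaces.

Some facts about the six remaining cases were already known. Their maximal
extensions were found by Dewer \cite{De}. The versal deformation of
$\P(1,2,3,6)$ is described by Brown, Reid and Stevens \cite{BRS}, so
Theorems~\ref{T:kur} and \ref{T:fibres} are not new in case \#11. DeVleming, Li
and Torres \cite{DLT} prove that the obstructions to deforming $\P$ are local.
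They also give a cone construction which, as noted by Chen and Lee \cite{CL},
smooths a series of spaces containing \#10. The same construction applies to
\#12, and we use it in both cases.

Our method is toric and needs no computer. The local first order deformations
were computed by Altmann \cite{Al}. We encode a deformation by one infinitesimal
automorphism of the torus for each boundary divisor, as Ilten and Robins
\cite{IR} do for locally trivial deformations. The automorphisms which occur are
the wall-crossing transformations of \cite{KS,GPS}, and the equations say that a
product of two of them can be refactored in the opposite order. These equations
should be compared with the conjectures of Corti, Filip and Petracci \cite{CFP}
on affine toric threefolds, and with the local smoothings studied in
\cite{Fi,Gr}; we do not use these works. For smooth Fano threefolds, the
counterpart of Theorem~\ref{T:ext} is due to Beauville \cite{Be}.

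In \S\ref{S:edges} we fix notation and describe the first order deformations.
Section~\ref{S:obs} contains a normal form for deformations and the equations it
must satisfy. The Kuranishi spaces are computed in \S\ref{S:kur} and their
general fibres in \S\ref{S:fibres}. We return to $K3$ surfaces in
\S\ref{S:ext}, and comment on three of the cases in \S\ref{S:ex}.

\section{Singular edges and first order deformations}\label{S:edges}

\begin{parag}
We work over $\C$. Let $\P=\P(a_0,\dots,a_3)$, with coordinates $x_0,\dots,x_3$.
We also write $x,y,z,w$ for the coordinates, and use these letters as indices.
Below, $\{i,j,k,l\}=\{0,1,2,3\}$. The \emph{edge} $ij$ is the line $x_i=x_j=0$.
Along it $\P$ has a transverse $A_{n-1}$ singularity, where
$n=n_{ij}=\gcd(a_k,a_l)$; the edge is \emph{singular} if $n\ge2$. The surface $S$
avoids the coordinate points, and meets a singular edge transversally at
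$N=(\sum a_i)/\operatorname{lcm}(a_k,a_l)$ points. These are its only singular
points. The numbering in Table~\ref{tab:list} is that of \cite{DS}, and the last
column comes from Lemma~\ref{L:T1}.

\begin{center}
\begin{tabular}{|r|l|l|r|}
\hline
\# & weights & singular edges, with $(n,N)$ & $\dim T^1_\P$\\
\hline
1 & $(1,1,1,3)$ & none & 0\\
2 & $(1,1,4,6)$ & $xy\ (2,1)$ & 1\\
3 & $(1,2,2,5)$ & $xw\ (2,5)$ & 7\\
4 & $(1,1,1,1)$ & none & 0\\
5 & $(1,1,2,4)$ & $xy\ (2,2)$ & 2\\
6 & $(1,3,4,4)$ & $xy\ (4,3)$ & 12\\
7 & $(1,1,2,2)$ & $xy\ (2,3)$ & 3\\
8 & $(1,2,6,9)$ & $xw\ (2,3)$, \ $xy\ (3,1)$ & 6\\
9 & $(2,3,3,4)$ & $yz\ (2,3)$, \ $xw\ (3,4)$ & 16\\
10 & $(1,4,5,10)$ & $xz\ (2,1)$, \ $xy\ (5,2)$ & 11\\
11 & $(1,2,3,6)$ & $xz\ (2,2)$, \ $xy\ (3,2)$ & 6\\
12 & $(1,3,8,12)$ & $xz\ (3,2)$, \ $xy\ (4,1)$ & 8\\
13 & $(2,3,10,15)$ & $yw\ (2,3)$, \ $xz\ (3,2)$, \ $xy\ (5,1)$ & 13\\
14 & $(1,6,14,21)$ & $xw\ (2,1)$, \ $xz\ (3,1)$, \ $xy\ (7,1)$ & 10\\
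\hline
\end{tabular}
\captionof{table}{The $14$ spaces and their singular edges}\label{tab:list}
\end{center}

For a proper subset $I$ of the indices, let $U_I$ be the affine open set where
$x_i\ne0$ for all $i\notin I$. The four sets $U_{ijk}$ are the \emph{charts}.
Throughout, $X$ is either $\P$ or a chart $U_{ijk}$; in the second case its
indices are $i,j,k$.

The torus has characters $\chi^\mu$, with
$\mu\in M=\{\mu\in\Z^4:\sum a_i\mu_i=0\}$. Let $\fg$ be its $M$-graded Lie
algebra of vector fields. The piece $\fg_\mu$ has as a basis any three of the
fields $\chi^\mu\partial_i$, where $\partial_i=x_i\,\partial/\partial x_i$. Let
$\fg_i$ be the subalgebra of fields regular on $U_i$. Its piece of weight $\mu$
is $\fg_\mu$ if $\mu_i\ge0$, is $\C\chi^\mu\partial_i$ if $\mu_i=-1$, and is zero
otherwise.

The letter $B$ denotes a local Artin $\C$-algebra, and $B'\to B$ a small
extension with kernel $J$. We put $\Gamma=\exp(\fm_B\otimes\fg)$ and
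$\Gamma_i=\exp(\fm_B\otimes\fg_i)$. These are groups of automorphisms of the
ring $B[M]$.
\end{parag}

\begin{parag}
Let $U$ be a normal affine variety and $U'$ an open subset whose complement has
codimension at least $2$. We use the following standard facts. A deformation of
$U$ is recovered from its restriction to $U'$ by taking global functions. A
deformation of $U'$ extends to $U$ if and only if all functions on $U$ lift to
it, and this is automatic if $H^1(U',\O)=0$.

The $U_i$ are smooth and affine. Hence a deformation of $\bigcup U_i\subset X$ is
given by a \emph{tuple} $(\varphi_i)$ of elements of $\Gamma$, the deformed ring
of $U_i$ being $\varphi_i(B\otimes\O(U_i))\subset B[M]$. The tuples
$(\varphi_i)$ and $(\gamma\varphi_i\gamma_i)$, with $\gamma\in\Gamma$ and
$\gamma_i\in\Gamma_i$, give isomorphic deformations. We call a tuple
\emph{flat along $ij$} if the deformation extends to $U_{ij}$. Since $X$ has
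depth $3$ at the coordinate points, the deformations of $X$ are given by the
tuples which are flat along every edge. If $n_{ij}=1$, then $U_{ij}$ is smooth,
and flatness along $ij$ means that
$\varphi_i^{-1}\varphi_j\in\Gamma_i\Gamma_j$.
\end{parag}

\begin{parag}\label{p:edge}
Let $n=n_{ij}$ and put $u=x_i^n$, $v=x_j^n$, $\tau=x_ix_j$. Then $\P$ is the
hypersurface $uv=\tau^n$ in a weighted projective space with coordinates
$u,v,\tau,x_k,x_l$, and $U_{ij}$ is a hypersurface in
$\mathbf A^3\times\C^*$. An \emph{edge polynomial} is an expression
\[
f=\tau^n+\sum_{p=2}^n f_p\,\tau^{n-p},\qquad
f_p\in\fm_B[x_k^{\pm1},x_l^{\pm1}]\ \text{ homogeneous of degree } p(a_i+a_j).
\]
It defines the deformation $U(f)=\{uv=f\}$ of $U_{ij}$. Put $F=f/\tau^n$, and
define $\sigma_f\in\Gamma$ by
\[
\sigma_f=\exp\bigl(\tfrac1n\log F\cdot(\partial_i-\partial_j)\bigr),
\qquad\text{that is,}\qquad
\sigma_f(\chi^\mu)=\chi^\mu F^{(\mu_i-\mu_j)/n}.
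\]
The substitution $u=x_i^nF$, $v=x_j^n$ shows that $U(f)$ is given by
$\varphi_i=1$, $\varphi_j=\sigma_f$.

Every first order deformation of $U_{ij}$ is isomorphic to a unique $U(f)$.
Thus $T^1_{U_{ij}}$ is identified with the span $\ft_{ij}$ of the fields
$\chi^\mu(\partial_i-\partial_j)$ with $-n\le\mu_i=\mu_j\le-2$. The liftings to
$B'$ of a deformation of $U_{ij}$ form a torsor under $J\otimes T^1_{U_{ij}}$.
So, if a tuple $(\varphi_i)$ over $B'$ is flat along $ij$ and
$\theta_i\in J\otimes\fg$, then $(\varphi_i\exp\theta_i)$ is flat along $ij$ if
and only if
\begin{equation}\label{E:first}
\theta_j-\theta_i\in J\otimes(\fg_i+\fg_j+\ft_{ij}).
\end{equation}
We call $f$ \emph{regular on $X$} if the variables whose indices belong to $X$
have non-negative exponents in the $f_p$.
\end{parag}

The next two lemmas are essentially contained in \cite{Al,DLT}. We prove them in
the form we need.

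\begin{lemma}\label{L:T1}
The space $T^1_X$ is the direct sum, over the singular edges of $X$, of the
spaces of coefficients of the edge polynomials regular on $X$.
\end{lemma}

\begin{proof}
We solve \eqref{E:first} in weight $\mu$, up to adding to each $\theta_i$ a
common field and an element of $\fg_i$. Only the indices $i$ of $X$ with
$\mu_i<0$ matter, and there are at most three of them. If there is at most one,
we get zero. If there are two, $i$ and $j$, we get $(\ft_{ij})_\mu$. This gives
the stated summands.

Suppose there are three, $i,j,k$. In the basis $\partial_i,\partial_j,\partial_k$,
the fields $\theta_i$ and $\theta_j$ have the same $\partial_k$-coordinate, and
similarly for the other pairs. After subtracting a common field we may assume
$\theta_i=\lambda_i\chi^\mu\partial_i$ for each of the three indices. If
$\theta_i\notin\fg_i$, then \eqref{E:first} forces $ij$ to be singular,
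$\mu_j=\mu_i$ and $\lambda_j=\lambda_i$; in particular $\theta_j\notin\fg_j$.
So $ij$, $ik$ and $jk$ are all singular. This does not occur in
Table~\ref{tab:list}.
\end{proof}

\begin{lemma}\label{L:glue}
A deformation of $\P$ over $B$ lifts to $B'$ if its restriction to each chart
does.
\end{lemma}

\begin{proof}
The obstructions to gluing local liftings lie in $H^1(\P,\mathcal T^1)\otimes J$
and $H^2(\P,T_\P)\otimes J$. The second group vanishes by the Euler sequence.
By Lemma~\ref{L:T1}, the \v Cech complex of $\mathcal T^1$ is a sum of complexes
\[
\C[x_k,x_l^{\pm1}]_d\oplus\C[x_k^{\pm1},x_l]_d\longrightarrow
\C[x_k^{\pm1},x_l^{\pm1}]_d
\]
with $d>0$. These maps are surjective.
\end{proof}

\section{Normal forms and obstructions}\label{S:obs}

If $\Sigma\subset M$ is closed under addition, a superscript $\Sigma$ denotes
the part with weights in $\Sigma$ of a graded space, or the corresponding group.

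\begin{lemma}\label{L:lie}
\textup{(i)} Let $\fh_1,\fh_2$ be subalgebras of a Lie algebra $\fh$, and
$H_s=\exp(\fm_{B'}\otimes\fh_s)$. Let $\gamma_s\in H_s$ and $o\in J\otimes\fh$.
Then $\gamma_1\gamma_2\exp o\in H_1H_2$ if and only if
$o\in J\otimes(\fh_1+\fh_2)$.

\textup{(ii)} One has
$\Gamma^\Sigma\cap\Gamma_j\Gamma_k=\Gamma_j^\Sigma\Gamma_k^\Sigma$.
\end{lemma}

\begin{proof}
As $\exp o$ is central, we may assume $\gamma_1=\gamma_2=1$. If
$\exp o=\exp\eta_1\exp\eta_2$, then $\eta_1+\eta_2\equiv0$ modulo $J$. Hence
$[\eta_1,\eta_2]=0$ and $o=\eta_1+\eta_2$. The converse is clear. Part (ii)
follows by induction on the length of $B$, because
$\fg^\Sigma\cap(\fg_j+\fg_k)=\fg_j^\Sigma+\fg_k^\Sigma$.
\end{proof}

We say that $X$ is \emph{star-shaped} if one index, say $0$, belongs to all its
singular edges. This holds for all the charts, and for $\P$ except in cases \#9
and \#13. An element $\xi\in\fm_B\otimes T^1_X$ is then a collection of edge
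polynomials $f^{0j}$ regular on $X$. We define the tuple $\varphi(\xi)$ by
$\varphi_0=1$ and $\varphi_j=\sigma_{f^{0j}}$, with $\varphi_j=1$ if $n_{0j}=1$.
It is flat along the edges $0j$. Thus it is a deformation of $X$ exactly when
$\xi$ belongs to
\[
\mathcal K_X(B)=\{\xi:\ \varphi_j^{-1}\varphi_k\in\Gamma_j\Gamma_k
\text{ for all } j,k\neq0\}.
\]
By regularity, $\varphi_j\in\Gamma_k$ for $k\ne0,j$. So the condition on the pair
$j,k$ is empty unless both $0j$ and $0k$ are singular.

\begin{prop}\label{P:star}
If $X$ is star-shaped, the morphism of functors $\mathcal K_X\to\Def_X$ is
smooth, and bijective on tangent spaces.
\end{prop}

\begin{proof}
The second assertion is Lemma~\ref{L:T1}. Let $\Sigma$ be the set of non-empty
sums of weights of $T^1_X$. A weight coming from the edge $0j$ has
$\mu_0=\mu_j\le-2$, and $\mu_k\ge0$ for the other indices of $X$. Hence every
$\mu\in\Sigma$ has $\mu_0\le-2$, and if $\mu_0=\mu_j$ then all its summands come
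from $0j$. Therefore
\begin{equation}\label{E:sigma}
\fg_0^\Sigma=0,\qquad \ft_{0j}^\Sigma\subset T^1_X.
\end{equation}

Let $\xi\in\mathcal K_X(B)$, and suppose given a lifting to $B'$ of the
corresponding deformation. Choose any lift $\xi'\in\fm_{B'}\otimes T^1_X$ of
$\xi$. The lifting is given by a tuple $(\varphi_i(\xi')\exp\theta_i)$ with
$\theta_i\in J\otimes\fg$, and we may take $\theta_0=0$. By
Lemma~\ref{L:lie}(ii) over $B$, for $j,k\ne0$ we have
\[
\varphi_j(\xi')^{-1}\varphi_k(\xi')\in\Gamma_j\Gamma_k\exp o_{jk}
\quad\text{for some } o_{jk}\in J\otimes\fg^\Sigma .
\]
By \eqref{E:first} and Lemma~\ref{L:lie}(i), the flatness of the lifting gives
\[
\theta_j\in J\otimes(\fg_0+\fg_j+\ft_{0j}),\qquad
o_{jk}+\theta_k-\theta_j\in J\otimes(\fg_j+\fg_k).
\]
The part of $(\theta_i)$ with weights outside $\Sigma$ therefore satisfies
\eqref{E:first} along every edge. It defines an element of $J\otimes T^1_X$,
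which is zero since the weights of $T^1_X$ lie in $\Sigma$. So an isomorphism of
liftings removes this part. By \eqref{E:sigma}, what remains of $\theta_j$ lies in
$J\otimes(\fg_j+\ft_{0j}^\Sigma)$. The first summand does not change the lifting,
and the second is absorbed by a change of $\xi'$. The lifting is now given by
$\varphi(\xi')$, and in particular $\xi'\in\mathcal K_X(B')$.
\end{proof}

\begin{parag}\label{p:local}
We now make the condition explicit on a chart $X$ with two singular edges. In the
rest of this section we name its three coordinates $x,y,z$ in such a way that
$n_{xy}=m<n=n_{xz}$. In all the cases of Table~\ref{tab:list}, $m$ is $2$ or $3$,
$n$ is prime to $m$, the fourth coordinate has weight $mn$, and the weight of $x$
is prime to $mn$. Set the fourth coordinate equal to $1$. A basis of the
characters is
\[
t=xyz,\qquad Y=y^m,\qquad Z=z^n .
\]
The monomial $t^{-p}Y^iZ^j$ has exponents $(-p,\ mi-p,\ nj-p)$ in $x,y,z$. We call
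it \emph{polar} if $p>\max(mi,nj)$.

Divide the edge polynomials of $xy$ and $xz$ by their leading terms. We obtain
\[
F=1+F_1(t)Z+F_2(t)Z^2+\cdots\qquad\text{and}\qquad G=G(t,Y).
\]
The automorphism $\varphi=\varphi_y$ sends $Y$ to $Y/F$ and fixes $t,Z$. The
automorphism $\psi=\varphi_z$ sends $Z$ to $Z/G$ and fixes $t,Y$.
\end{parag}

\begin{prop}\label{P:eq}
One has $\varphi^{-1}\psi\in\Gamma_y\Gamma_z$ if and only if the following hold.
\begin{enumerate}
\item[\textup{(a)}] $F_1GZ$ has no polar term.
\item[\textup{(b)}] If $m=3$, write $F_1G=A+C$, where $C=\sum C_i(t)Y^i$ collects
the terms $t^{-p}Y^i$ with $p\le n$, and $A=\sum A_i(t)Y^i$ the others. Then
\begin{equation}\label{E:second}
\Bigl(F_2G^2+\sum_{i,i'}(i-i'-1)A_iC_{i'}Y^{i+i'}\Bigr)Z^2
\end{equation}
has no polar term.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the Poisson bracket with $\{Y,Z\}=YZ$ and $t$ central, and put
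$D_H=\{\,\cdot\,,H\}$. Then $[D_H,D_{H'}]=-D_{\{H,H'\}}$. If
$\log F=\sum\ell_jZ^j$, then $\varphi^{-1}=\exp D_H$ with $H=\sum\ell_jZ^j/j$.
Since $\psi\in\Gamma_y$, we may replace $\varphi^{-1}\psi$ by
$\gamma=\psi^{-1}\varphi^{-1}\psi$. As $\psi$ preserves the bracket,
\[
\gamma=\exp D_{\psi^{-1}H},\qquad
\psi^{-1}H=F_1GZ+\tfrac12\bigl(F_2-\tfrac12F_1^2\bigr)G^2Z^2+\cdots .
\]
All weights in $\gamma$ have positive degree in $Z$. By Lemma~\ref{L:lie}(ii), it
is enough to consider factorizations with the same property.

\emph{Step 1: it suffices to factor $\gamma$ modulo the weights of degree $\ge m$
in $Z$.} Suppose that $\gamma$ factors modulo these weights over $B'$. By
induction it factors over $B$, so $\gamma=\gamma_y\gamma_z\exp o$ with
$o\in J\otimes\fg$, all three factors having weights of positive degree in $Z$.
By Lemma~\ref{L:lie}(i) in the truncated Lie algebra, the components of $o$ of
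degree $<m$ lie in $J\otimes(\fg_y+\fg_z)$. So do the components of non-polar
weight. Let $o_\mu$ be a component of polar weight $t^{-p}Y^iZ^j$ with $j\ge m$.
Then $p>mn$.

The tuple defines a deformation over $B'$ of $X^\circ=U_{xy}\cup U_{xz}$. A
monomial $h\in\O(X)$ lifts over $B$, and the obstruction to lifting it further on
$X^\circ$ lies in $J\otimes H^1(X^\circ,\O)$. The image of this obstruction in
$J\otimes H^1(U_y\cup U_z,\O)$ is, up to sign, the class of $o(h)$. Now
$H^1(X^\circ,\O)$ is a quotient of $\O(U_x)$, so its weights have non-negative
exponent in $x$. Hence the class of $o_\mu(h)$ vanishes whenever the exponent of
$x$ in $h$ is at most $mn$.

Apply this to the invariant monomials $x^{mn}$, $x^ay$ and $x^{a'}z$, with
$0\le a,a'<mn$. They are coordinates on
$U_{yz}\cong\C^*\times\mathbf A^2$. So $o_\mu$ vanishes in
$J\otimes H^1(U_y\cup U_z,T)=J\otimes\fg/(\fg_y+\fg_z)$, and $\gamma$ factors
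over $B'$.

\emph{Step 2: the truncated factorization.} Let $h=t^{-p}Y^iZ^j$ with $0<j<m$.
We claim that $D_h\in\fg_y+\fg_z$ if and only if $h$ is not polar. Suppose that
$h$ is polar and that $D_h$ lies in this sum. Then $D_h$ is a combination of
$h\partial_y$ and $h\partial_z$. It is non-zero and kills $t$, so both fields
occur. This forces $mi-p=nj-p=-1$, hence $m\mid j$, which is absurd. The converse
is clear. So (a) is the condition in degree $1$, and this settles the case $m=2$.

Let $m=3$ and assume (a). Then $AZ$ is regular on $U_y$ and $CZ$ is regular on
$U_z$. In any factorization, the degree $1$ parts of the logarithms of the two
factors are $D_{AZ}+\eta$ and $D_{CZ}-\eta$, with
$\eta\in\fm_B\otimes(\fg_y\cap\fg_z)$. Their bracket is independent of $\eta$
modulo $\fg_y+\fg_z$. By the Baker--Campbell--Hausdorff formula, the condition in
degree $2$ is therefore that
\[
\bigl(F_2G^2-\tfrac12(A+C)^2\bigr)Z^2+\{AZ,CZ\}
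\]
have no polar term. Neither $A^2Z^2$ nor $C^2Z^2$ has one, and
$\{AZ,CZ\}=\sum(i-i')A_iC_{i'}Y^{i+i'}Z^2$. This gives (b).
\end{proof}

\section{Explicit equations of the Kuranishi spaces}\label{S:kur}

We return to the coordinates $x,y,z,w$ of Table~\ref{tab:list}. By
Lemma~\ref{L:T1}, the coefficients of the polynomials in Table~\ref{tab:eq} are
coordinates on $T^1_\P$.

\begin{thm}\label{T:kur}
The Kuranishi space $\Def(\P)$ is smooth in cases \#1--\#7 and \#9. In the other
cases it is isomorphic to the germ at the origin of the subscheme of $T^1_\P$
defined by the ideal $I$ of Table~\ref{tab:eq}. It is reduced except in cases
\#12, \#13 and \#14, where it is not.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|}
\hline
8 & $xw$:\quad $\tau^2+b_1yz^3+b_2y^4z^2+b_3y^7z+b_4y^{10}$\\
  & $xy$:\quad $\tau^3+c_2z\tau+c_3w$\\
  & $I=(b_1c_2,\ b_1c_3)$\\
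\hline
10 & $xz$:\quad $\tau^2+b_1y^3$\\
  & $xy$:\quad $\tau^5+\sum_{p=2}^5\sum_{0\le2k\le p}c_{pk}z^{p-2k}w^k\tau^{5-p}$\\
  & $I=(b_1c_{42},\ b_1c_{52})$\\
\hline
11 & $xz$:\quad $\tau^2+b_1yw+b_2y^4$\\
  & $xy$:\quad $\tau^3+(c_{20}z^2+c_{21}w)\tau+c_{30}z^3+c_{31}zw$\\
  & $I=(b_1c_{21},\ b_1c_{31})$\\
\hline
12 & $xz$:\quad $\tau^3+(d_1y^2w+d_2y^6)\tau+e_1yw^2+e_2y^5w+e_3y^9$\\
  & $xy$:\quad $\tau^4+c_2z\tau^2+c_3w\tau+c_4z^2$\\
  & $I=(d_1c_3+e_1c_2,\ e_1c_3,\ e_1c_4,\ e_2c_3^2,\ e_2c_3c_4)$\\
\hline
13 & $yw$:\quad $\tau^2+b_1x^3z^3+b_2x^8z^2+b_3x^{13}z+b_4x^{18}$\\
  & $xz$:\quad $\tau^3+(d_1y^3w+d_2y^8)\tau+e_1y^2w^2+e_2y^7w+e_3y^{12}$\\
  & $xy$:\quad $\tau^5+c_2z\tau^3+c_3w\tau^2+c_4z^2\tau+c_5zw$\\
  & $I=(b_1c_4,\ b_1c_5,\ e_1c_3,\ d_1c_5+e_1c_4,\ e_1c_5,\ e_2c_3c_5,\ e_2c_5^2)$\\
\hline
14 & $xw$:\quad $\tau^2+b_1y^5z$\\
  & $xz$:\quad $\tau^3+d_1y^5\tau+e_1y^4w$\\
  & $xy$:\quad $\tau^7+c_2z\tau^5+c_3w\tau^4+c_4z^2\tau^3+c_5zw\tau^2
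     +(c_6z^3+c_6'w^2)\tau+c_7z^2w$\\
  & $I=(b_1d_1,\ b_1e_1,\ b_1c_6,\ b_1c_7,\ d_1c_6'+e_1c_5,\ e_1c_6',\ e_1c_7,\
     e_1^2c_3c_6)$\\
\hline
\end{tabular}
\captionof{table}{Edge polynomials and equations in the obstructed cases}
\label{tab:eq}
\end{center}

\begin{lemma}\label{L:comput}
For the edge polynomials of Table~\ref{tab:eq}, the conditions of
Proposition~\ref{P:eq} on the charts with two singular edges together generate
$I$.
\end{lemma}

\begin{proof}
Suppose $m=2$, so that $n$ is odd and $F_1=b_1t^{-2}$. The non-constant terms
$t^{-p}Y^i$ of $G$ have $p\le\min(2i,n)$. Condition (a) thus says that $b_1$
annihilates the coefficients of $t^{-(n-1)}Y^{(n-1)/2}$ and $t^{-n}Y^{(n+1)/2}$
in $G$. This applies to the chart $z\ne0$ in cases \#8, \#13, \#14, to $w\ne0$ in
cases \#10, \#11, and to $y\ne0$ in case \#14. It gives the generators of $I$
which contain $b_1$.

The case $m=3$ occurs on the chart $w\ne0$ in cases \#12, \#13, \#14. There
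$t=xyz$, $Y=z^3$, $Z=y^n$ with $n=4,5,7$, and $F_j=d_jt^{-2}+e_jt^{-3}$ for
$j=1,2$. We label polar terms by $(p,i)$.

\#12. Here $G=1+(c_2t^{-2}+c_3t^{-3})Y+c_4t^{-4}Y^2$. The polar terms in (a) are
$(5,1)$, $(6,1)$, $(7,2)$, with coefficients $d_1c_3+e_1c_2$, $e_1c_3$, $e_1c_4$.
When these vanish, $A=d_1c_4t^{-6}Y^2$ and $C=F_1+d_1c_2t^{-4}Y$. The polar terms
of \eqref{E:second} are $(9,2)$ and $(10,3)$, with coefficients
$e_2c_3^2+d_1e_1c_4$ and $2e_2c_3c_4$.

\#13. Here $G=1+(c_2t^{-2}+c_3t^{-3})Y+(c_4t^{-4}+c_5t^{-5})Y^2$. The polar terms
in (a) are $(6,1)$, $(7,2)$, $(8,2)$, with coefficients $e_1c_3$,
$d_1c_5+e_1c_4$, $e_1c_5$. Then $A=d_1c_4t^{-6}Y^2$, and $C$ has degree at most
$1$ in $Y$. The sum in \eqref{E:second} reduces to $A_2C_0Y^2$, which gives no
polar term. The product $F_2G^2$ gives $(11,3)$ and $(13,4)$, with coefficients
$2e_2c_3c_5$ and $e_2c_5^2$.

\#14. Here $F_2=0$ and
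\[
G=1+(c_2t^{-2}+c_3t^{-3})Y+(c_4t^{-4}+c_5t^{-5}+c_6't^{-6})Y^2
+(c_6t^{-6}+c_7t^{-7})Y^3 .
\]
The polar terms in (a) are $(8,2)$, $(9,2)$, $(10,3)$, with coefficients
$d_1c_6'+e_1c_5$, $e_1c_6'$, $e_1c_7$. Then
$A=(d_1c_6t^{-8}+(d_1c_7+e_1c_6)t^{-9})Y^3$, and $C$ has degree at most $2$ in
$Y$. The sum in \eqref{E:second} is $2A_3C_0Y^3+A_3C_1Y^4$. The only polar term is
$(15,4)$, with coefficient $e_1c_3(d_1c_7+e_1c_6)$.
\end{proof}

In case \#13 the space $\P$ is not star-shaped, and we need the following.

\begin{lemma}\label{L:13}
Let $\P=\P(2,3,10,15)$. For any formal deformation of $\P$, the normal forms of
Proposition~\ref{P:star} on the charts $z\ne0$ and $w\ne0$ can be chosen with the
same edge polynomial $f$ along $xy$. In particular $f$ is regular on $\P$.
\end{lemma}

\begin{proof}
The two charts meet in $U_{xy}$. Dehomogenize by means of $w/z$, so that $U(f)$
is the hypersurface $E=uv-f=0$ in $\mathbf A^3\times\C^*$, with coordinates
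$u,v,\tau,\zeta$. A \emph{Koszul field} is an $\O$-linear combination of the
fields $E_r\,\partial/\partial s-E_s\,\partial/\partial r$, where $r,s$ are among
these coordinates. Call an automorphism of $U(f)$ \emph{tame} if it is a product
of exponentials of Koszul fields with coefficients in $\fm_B\O$. A tame
automorphism lifts to a tame automorphism of $U(f')$ for every lift $f'$ of $f$.

The singularity $uv=\tau^5$ is quasi-homogeneous, with Jacobian ideal
$(u,v,\tau^4)$. So, modulo Koszul fields, the vector fields on $U_{xy}$ are
spanned by the products of $\tau^k\zeta^l$, $0\le k\le3$, with the Euler field of
this singularity and with $\zeta\,\partial/\partial\zeta$. The weight of such a
product satisfies $10\mu_z+15\mu_w=-5k\ge-15$. Hence $\mu_z\ge0$ or $\mu_w\ge0$,
and the field is regular on one of the two charts. Every vector field on $U_{xy}$
is therefore the sum of a Koszul field and of a field regular on each chart.

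We prove by induction that the normal forms can be chosen with the same $f$ and
with a tame gluing map $\gamma$. Assume this over $B$, and consider a lifting to
$B'$. By Proposition~\ref{P:star} the two normal forms lift, together with their
identifications with the given deformation. Let $f',f''$ be their polynomials
along $xy$, and $\gamma':U(f')\to U(f'')$ the gluing map. Let $\tilde\gamma$ be a
tame lift of $\gamma$ to $U(f')$. Then $\gamma'\tilde\gamma^{-1}$ is an
isomorphism of liftings of $U(f)$. So $f'-f''$ is zero in
$J\otimes T^1_{U_{xy}}$, that is, $f'=f''$. Now $\gamma'\tilde\gamma^{-1}$ is the
exponential of a vector field with coefficients in $J$, which we decompose as
above. The Koszul part is absorbed in $\tilde\gamma$, and the two other parts in
the identifications on the two charts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:kur}]
By Artin approximation it is enough to find the hull $R$ of $\Def_\P$. A chart
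with at most one singular edge is unobstructed, by Proposition~\ref{P:star}. With
Lemma~\ref{L:glue}, this settles cases \#1--\#7 and \#9. In cases \#8, \#10,
\#11, \#12 and \#14 we apply Proposition~\ref{P:star} to $X=\P$, and conclude by
Lemma~\ref{L:comput}.

In case \#13, apply Lemma~\ref{L:13} to the versal family. The polynomial along
$xy$ has the form given in Table~\ref{tab:eq}. Those along $yw$ and $xz$ may have
further terms, with negative powers of $z$ and $w$ respectively. By
Lemma~\ref{L:T1}, the coefficients of these further terms lie in $\fm_R^2$, and the
$13$ coefficients named in the table form a basis of $\fm_R/\fm_R^2$. We use the
latter to write $R=\C[[b,c,d,e]]/I'$. The further terms do not occur in $F_j$ for
$j<m$, so they play no role in Proposition~\ref{P:eq}. Hence $I\subset I'$.

Suppose $I\neq I'$. For some $k$ there is then a small extension
$B'\to B=R/\fm_R^k$, with $J\ne0$, such that $B'$ is a quotient of
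$\C[[b,c,d,e]]/(I+\fm^k)$. The normal forms on the charts $z\ne0$ and $w\ne0$
lift to $B'$, since the equations hold there. The two other charts are
unobstructed. By Lemma~\ref{L:glue} the family lifts to $B'$, so $B'\to B$ splits
by versality. This is impossible, because $J\subset\fm_{B'}^2$.

Finally, $I$ is visibly radical in cases \#8, \#10, \#11. In cases \#12, \#13,
\#14, the monomials $e_2c_3$, $e_2c_5$, $e_1c_5$ respectively are not in $I$, but
their squares are.
\end{proof}

\section{Smoothing components}\label{S:fibres}

We write $Q$ for the smooth quadric threefold, $V_5$ for the quintic del Pezzo
threefold, and $\mathbf F$ for a smooth divisor of bidegree $(1,1)$ in
$\P^2\times\P^2$. In the list of \cite{MM}, the family 2-22 consists of the
blow-ups of $V_5$ along a conic, and 3-13 of the blow-ups of $\mathbf F$ along a
curve which both projections embed as a conic.

\begin{thm}\label{T:fibres}
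In the six obstructed cases, the irreducible components of
$\Def(\P)_{\mathrm{red}}$ and their general fibres are those of
Table~\ref{tab:comp}. The space $\P$ is smoothable except in cases \#1, \#2, \#3,
\#6 and \#14, where it is not.
\end{thm}

\begin{center}
\begin{tabular}{|r|l|r|l|}
\hline
\# & vanishing coordinates & dimension & general fibre\\
\hline
8 & $b_1$ & 5 & $Q$\\
  & $c_2,c_3$ & 4 & singular along a curve\\
\hline
10 & $c_{42},c_{52}$ & 9 & $V_5$\\
  & $b_1$ & 10 & singular along a curve\\
\hline
11 & $b_1$ & 5 & $\mathbf F$\\
  & $c_{21},c_{31}$ & 4 & $\P^1\times\P^1\times\P^1$\\
\hline
12 & $e_1,c_3$ & 6 & $\mathbf F$\\
  & $d_1,e_1,e_2$ & 5 & $\P^1\times\P^1\times\P^1$\\
  & $c_2,c_3,c_4$ & 5 & singular along a curve\\
\hline
13 & $b_1,e_1,c_5$ & 10 & smooth, of type 2-22\\
  & $b_1,d_1,e_1,e_2$ & 9 & smooth, of type 3-13\\
  & $e_1,c_4,c_5$ & 10 & singular along a curve\\
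  & $c_3,c_4,c_5$ & 10 & singular along a curve\\
\hline
14 & $b_1,d_1,e_1$ & 7 & singular along a curve\\
  & $b_1,e_1,c_6'$ & 7 & singular along a curve\\
  & $d_1,e_1,c_6,c_7$ & 6 & singular along a curve\\
  & $b_1,c_3,c_5,c_6',c_7$ & 5 & singular along a curve\\
  & $b_1,c_5,c_6,c_6',c_7$ & 5 & singular along a curve\\
\hline
\end{tabular}
\captionof{table}{Components of the reduced Kuranishi spaces}\label{tab:comp}
\end{center}

The components are read off from Table~\ref{tab:eq}. We examine their fibres in
the following paragraphs, using openness of versality freely. The last step, the
identification of the family 2-22, is postponed to \ref{p:222}.

\begin{parag}
In cases \#1, \#3 and \#6, the space $\P$ has a singular chart with no singular
edge. This chart is rigid by Lemma~\ref{L:T1}, so $\P$ is not smoothable. By
\cite[\S7]{DS}, the space \#2 deforms to the rigid space \#1. Since its Kuranishi
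space is irreducible, it is not smoothable either. Smoothings of \#4, \#5, \#7
and \#9 are given in \cite[\S7]{DS}.
\end{parag}

\begin{parag}\label{p:curve}
Consider the family over an arc in $\Def(\P)$. Its general fibre is singular along
a curve if and only if the relative singular locus has dimension $2$ at a general
point of some singular edge. At such a point the family is formally $uv=f$. So
the general fibre has a singular curve if one of the edge polynomials is
divisible by $\tau^2$. It has isolated singularities if all their discriminants
are non-zero.

On each component marked as singular in Table~\ref{tab:comp}, one of the edge
polynomials is divisible by $\tau^2$. In case \#13 it is the one along $xy$, which
has no further terms by Lemma~\ref{L:13}. All fibres over these components are
therefore singular along a curve.
\end{parag}

\begin{parag}
Let $\cZ$ be a component with smooth general fibre $V$. Comparing the dimensions,
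at $\P$ and at $V$, of the corresponding branch of the Hilbert scheme of
$\P^{g+1}$, we get
\begin{equation}\label{E:dim}
\dim\cZ=h^0(T_\P)-\chi(T_V),\qquad
\chi(T_V)=\tfrac12(-K_V)^3-18+\rho(V)-h^{1,2}(V).
\end{equation}
The second formula is Riemann--Roch. One has $h^0(T_\P)=\sum h^0(\O(a_i))-1$,
which is $13$, $14$, $9$ in cases \#11, \#12, \#13 respectively.

In case \#8, $\P$ deforms to the hypersurface $uv=\tau^3+c_3w$ in
$\P(1,1,2,2,3)$. For $c_3\neq0$ this is the quadric cone $\P(1,1,2,2)$, which
smooths to $Q$.

In cases \#10, \#11, \#12 we use the cone construction of \cite[\S3]{DLT}. The
surface $T=\P(a_0,a_1,a_2)$ has only $T$-singularities, its degree is $5,6,6$
respectively, and $\P=\Proj\bigl((\bigoplus_kH^0(T,-kK_T))[w]\bigr)$. By
\cite{HP}, $T$ has a $\Q$-Gorenstein smoothing. Along it the anticanonical rings
form a flat family, by Kawamata--Viehweg vanishing. So $\P$ deforms to the cone
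over the smooth del Pezzo surface of the same degree. This surface is a hyperplane
section of $V_5$ in degree $5$, and of both $\mathbf F$ and $(\P^1)^3$ in degree
$6$. Sweeping out the cone smooths it to these threefolds.

Since $\chi(T_{\mathbf F})=8$ and $\chi(T_{(\P^1)^3})=9$, paragraph~\ref{p:curve}
and \eqref{E:dim} assign all these smoothings to the components indicated.
\end{parag}

\begin{prop}\label{P:13}
Let $\P=\P(2,3,10,15)$. The general fibres over the components
$\cZ_2=\{b_1=e_1=c_5=0\}$ and $\cZ_3=\{b_1=d_1=e_1=e_2=0\}$ are smooth. They are of
type 2-22 or 2-24 over $\cZ_2$, and of type 3-13 over $\cZ_3$.
\end{prop}

\begin{proof}
On both components the three discriminants are non-zero. Along $yw$ and $xz$ this
is seen on the terms of lowest order, which contain $b_4$ and $e_3^2$. Along $xy$
it holds because $c_4$ is a free coordinate. So the general fibres have isolated
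singularities.

We shall show that they are cDV, allowing smooth points. They are then Gorenstein
terminal Fano threefolds, and these are smoothable by Namikawa's theorem
\cite{Na}. By openness of versality, the general fibres are themselves smooth.
Being cDV is an open condition in flat families, so it suffices to produce in each
component one family with cDV general fibre.

For $\cZ_3$, take the quintics $uv=\tau^5+c_5zw$ in $\P(1,2,2,3,3)$. This arc lies
in $\cZ_3$, the only component tangent to it. For $c_5\ne0$ the quintic is
quasi-smooth. Its singularities are of transverse types $A_1$ and $A_2$ at all
points of the disjoint lines $\P(2,2)$ and $\P(3,3)$, so they are cDV.

For $\cZ_2$, work over $\C[[d_1,c_3,c_4]]$, with all other coefficients equal to
zero. Put $\varphi_x=\varphi_w=1$, and let $\varphi_y,\varphi_z$ be given by the
polynomials along $xy$ and $xz$. This tuple is flat along the edges containing
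$x$. It is flat along $yz$ by Lemma~\ref{L:comput}, and along $yw$ and $zw$ because
$\varphi_y,\varphi_z\in\Gamma_w$. The resulting projective family maps to $\cZ_2$,
the only component containing its tangent space.

The space $\P$ is cDV away from the origins of the charts $z\ne0$ and $w\ne0$. So
the non-cDV locus of this family is finite over the base, and is the disjoint
union of two closed sets, one through each origin. We must show that neither
surjects onto the base. For each of them it is enough to test one arc.

On the chart $z\ne0$ take $d_1=c_3=0$. We get the quotient of
$\{uv=\tau^5+c_4\tau\}\times\mathbf A^1_w$ by the involution which changes the
signs of $v,\tau,w$. For $c_4\ne0$ this has only transverse $A_1$ singularities.

On the chart $w\ne0$ take $d_1=\epsilon^2$, $c_3=\epsilon^3$, $c_4=0$. With
$t=xyz$, $Y=z^3$, $Z=y^5$, put $f=t(t^2+\epsilon^2Z)$,
$f'=t^2(t^3+\epsilon^3Y)$, and
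\[
\cA=\C[\epsilon,t,Y,Z^{\pm1},f/Y]\ \cap\ \C[\epsilon,t,Y^{\pm1},Z,f'/Z].
\]
This ring contains $P/Y^aZ^b$ whenever $P\in(Y,f)^a\cap(Z,f')^b$. Let
$\Lambda=f+\epsilon^3Y$ and $\kappa=\Lambda/YZ$. We have $\Lambda\in(Y,f)$, and
both $t^2\Lambda$ and $(t^2+\epsilon^2Z)\Lambda$ lie in $(Z,f')$. Hence $\cA$
contains
\[
h_1=f/Y,\qquad h_2=t^2\kappa,\qquad h_3=h_1\kappa,\qquad
h_4=th_1\kappa^2,\qquad h_5=h_1^2\kappa^3 .
\]
Modulo $\epsilon$ these are $t^3/Y$, $t^5/YZ$, $t^6/Y^2Z$, $t^{10}/Y^3Z^2$ and
$t^{15}/Y^5Z^3$. Together with $t,Y,Z$, they generate the ring of the chart. Since
$\cA/\epsilon\cA$ embeds in that ring, $\Spec\cA$ is an algebraization of our
deformation. Grade $\cA$ by $\deg t=\deg\epsilon=1$ and $\deg Y=\deg Z=0$.
Nakayama's lemma shows that $\epsilon,t,Y,Z,h_1,\dots,h_5$ generate $\cA$.

The fibres with $\epsilon\ne0$ are all isomorphic, so let $\epsilon=1$. Then
$Z\kappa=1+h_1$ and $Yh_1=t(t^2+Z)$. With $\nu=1+h_1+h_2$, it follows that
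\begin{equation}\label{E:rel}
Yh_3=t\nu,\quad Yh_4=h_2\nu,\quad Yh_5=h_4\nu,\quad
Zh_3=h_1(1+h_1),\quad Zh_5=h_3^2(1+h_1).
\end{equation}
Where $Z\ne0$, the fibre is the hypersurface $Yh_1=t(t^2+Z)$, which is cDV. Where
$h_1\ne0$, it is open in $\Spec\C[t,Z,\kappa]$. At the remaining points
$Z=h_1=t=0$, and there are two possibilities.

If $h_2\ne0$, we eliminate
\[
h_3=th_4/h_2,\qquad h_1=t^2h_3/h_2,\qquad h_5=h_4^2/h_2,\qquad Z=t^2(1+h_1)/h_2 .
\]
There remains the hypersurface $Yh_4=h_2(1+h_2)+t^3h_4/h_2$, which is smooth along
$t=0$.

If $h_2=0$, then $\nu$ is a unit and $h_3=h_4=0$ at the point. The first four
relations \eqref{E:rel} show that $Y,Z,h_3,h_5$ embed the germ in $\mathbf A^4$.
The fifth shows that it is smooth or has a transverse $A_1$ singularity. This ends
the proof of smoothness.

By \eqref{E:dim}, $\rho-h^{1,2}$ equals $2$ over $\cZ_2$ and $3$ over $\cZ_3$. The
smooth Fano threefolds of degree $30$ are those of types 2-22, 2-23, 2-24, 3-13,
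4-3, and the product of $\P^1$ with a quintic del Pezzo surface \cite{MM}. Their
values of $\rho-h^{1,2}$ are $2,1,2,3,4,6$. The result follows.
\end{proof}

\section{Extending deformations of the $K3$ surface}\label{S:ext}

Let $S$ be a general anticanonical divisor of $\P$ and $L=-K_\P|_S$. We say that a
deformation of $(S,L)$ over a germ $\Delta$ \emph{extends} if it is a relative
anticanonical divisor in a deformation of $\P$ over $\Delta$. In the language of
\cite{DS}, it has a relative extension in $\P^{g+1}\times\Delta$ with special fibre
$\P$. A \emph{smoothing} is a deformation over the germ of a smooth curve, with
smooth general fibre.

\begin{thm}\label{T:ext}
\textup{(i)} In cases \#1--\#10, every deformation of $(S,L)$ extends.

\textup{(ii)} In cases \#11--\#13, there are smooth germs
$\cN_2,\cN_3\subset\Def(S,L)$, of codimensions $1$ and $2$, such that a smoothing
extends if and only if its classifying map factors through $\cN_2$ or $\cN_3$. The
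germ $\cN_\rho$ parametrizes the anticanonical divisors near $S$ in the fibres over
the smoothing component with Picard number $\rho$.

\textup{(iii)} In case \#14, no smoothing of $(S,L)$ extends.
\end{thm}

\begin{parag}\label{p:BW}
We recall what follows from \cite{BW} and the local Torelli theorem. Let
$\tilde S$ be the minimal resolution of $S$, let $\mathsf R$ be the root lattice
spanned by the exceptional curves, $r$ its rank, and $W$ its Weyl group. In period
coordinates $\Def(\tilde S,L)$ is the germ of $\mathsf R_\C^\vee\times\C^{19-r}$.
Its quotient by $W$ is $\Def(S,L)$, which is smooth and carries a universal family.
The tangent space of $\Def(S,L)$ surjects onto $H^0(S,\mathcal T^1_S)$. The kernel
$T_0$ has dimension $19-r$, and is a hyperplane in $H^1(S,T_S)$.
\end{parag}

\begin{proof}[Proof of Theorem~\ref{T:ext}]
Let $\cZ$ be $\Def(\P)$ in the unobstructed cases, and a smoothing component
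otherwise. It is smooth. Since $H^1(\P,-K_\P)=0$, the anticanonical divisors near
$S$ in the fibres over $\cZ$ are parametrized by $\cZ\times(\C^{g+1},0)$. We compute
the rank at the origin of the classifying map
\[
\Phi:\cZ\times(\C^{g+1},0)\longrightarrow\Def(S,L).
\]

Near each point of $S$, the space $\P$ is the product of $S$ and a disc. So the
sequence $0\to T_S\to T_\P|_S\to L\to0$ is exact, and $d\Phi$ maps
$\C^{g+1}=H^0(S,L)$ into $T_0$ by its coboundary. The Euler sequence gives
$h^1(T_\P|_S)\le h^2(\O_S)=1$. Hence the image is all of $T_0$.

It remains to study the induced map from the tangent space of $\cZ$ to
$H^0(S,\mathcal T^1_S)$. Let $\zeta$ be the toric coordinate on a singular edge.
At a point $\zeta=\zeta_0$ of $S$ on this edge, the stalk of $\mathcal T^1_S$ is
$\C[\tau]/(\tau^{n-1})$. The term $f_p\tau^{n-p}$ of the edge polynomial maps to
$f_p(\zeta_0)\tau^{n-p}$ plus higher powers of $\tau$. So the map is block
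triangular, and each diagonal block evaluates one $f_p$ at the $N$ points of $S$
on the edge. The monomials of $f_p$ which survive on $\cZ$ are, up to a common
factor, consecutive powers of $\zeta$. By the Vandermonde determinant, the block is
surjective if there are at least $N$ of them, and injective if there are at most
$N$.

In cases \#1--\#10 with a singular edge, the numbers of surviving monomials are as
follows. The edges are in the order of Table~\ref{tab:list}, and $p$ increases.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\#2&\#3&\#5&\#6&\#7&\#8&\#9&\#10\\ \hline
1&7&2&3,4,5&3&3;\ 1,1&4;\ 5,7&1;\ 2,2,2,2
\end{array}
\]
Each is at least $N$. So $\Phi$ is a submersion and has a section. This proves (i).

In cases \#11--\#13, Tables~\ref{tab:eq} and \ref{tab:comp} show that at most $N$
monomials survive in each $f_p$. So $d\Phi$ has rank $19-r+\dim\cZ$ at the origin,
where $r=6,7,11$ respectively. On all six components this equals $20-\rho$, with
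$\rho$ the Picard number of the general fibre $V$. On the other hand, a smooth
anticanonical divisor of $V$ has Picard number at least $\rho$, by the Lefschetz
theorem. Such surfaces form a countable union of subvarieties of dimension at most
$20-\rho$, which bounds the generic rank of $\Phi$. Therefore $\Phi$ has constant
rank. It is a submersion onto a smooth germ $\cN_\rho$ of dimension $20-\rho$, and
every deformation which factors through $\cN_\rho$ extends.

Conversely, suppose that a smoothing extends, in one of the cases \#11--\#14. The
general threefold of the family has a smooth ample Cartier divisor, so its
singularities are isolated. By \ref{p:curve}, the corresponding arc in $\Def(\P)$
lies in a smoothing component. The classifying map of the smoothing then factors
through the map $\Phi$ of this component. This proves (ii), and also (iii), since
\#14 has no smoothing component.
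\end{proof}

\begin{parag}\label{p:222}
\emph{End of the proof of Theorem~\ref{T:fibres}.} The preceding proof used only
the Picard number of the general fibre $V$ over $\cZ_2$ in case \#13. Suppose that
$V$ is of type 2-24, a divisor of bidegree $(1,2)$ in $\P^2\times\P^2$. On its
anticanonical divisors the two hyperplane classes satisfy $H_1^2=H_2^2=2$,
$H_1H_2=5$ and $L=2H_1+H_2$. The class $4H_1-3H_2$ is orthogonal to $L$ and has
square $-70$.

Here $\mathsf R=3A_1\oplus2A_2\oplus A_4$. Take $S$ very general. Since $H^0(S,L)$
surjects onto $T_0$, we have $\Pic(\tilde S)_\Q=\Q L\oplus\mathsf R_\Q$. Consider a
component of the preimage of $\cN_2$ in $\Def(\tilde S,L)$. As there are only
countably many integral classes, some $\lambda$ with $\lambda L=0$ and
$\lambda^2=-70$ is algebraic on the whole of this component. Then
$\lambda\in\mathsf R_\Q$, and the preimage of $\cN_2$ is the union of the
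$W$-translates of the hyperplane $\lambda=0$. Let $\Pi$ be the product of the
equations of the distinct translates. A reduced equation of $\cN_2$ is the
homogeneous invariant $\Pi$ or $\Pi^2$.

The cotangent space of $\Def(S,L)$ is graded by the degrees of the basic
invariants. The highest degree is $5$, and it occurs only for $A_4$. Consider the
constant term of the local equation $uv=\tau^5+\cdots$ at the $A_4$ point. It pulls
back to $\Def(\tilde S,L)$ as a product of five functions vanishing at the origin,
so its differential spans the piece of degree $5$. Since $c_5=0$ on $\cZ_2$, the
computation of $d\Phi$ shows that this differential cuts out the tangent space of
$\cN_2$. Hence the equation of $\cN_2$ has degree $5$ and involves the variables of
$A_4$.

Thus the line $\Q\lambda$ has exactly five $W$-translates, and the component
$\lambda'$ of $\lambda$ in $(A_4)_\Q$ is non-zero. A line in $(A_4)_\Q$ has at least
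five translates under $\mathfrak S_5$, with equality only for the lines spanned by
the permutations of $(4,-1,-1,-1,-1)$. So $\lambda'$ spans such a line, and
$\Q\lambda$ and $\Q\lambda'$ have the same stabilizer in $W$. The other factors of
$W$ therefore fix $\lambda$, which gives $\lambda=\lambda'$. It follows that
$-\lambda^2/20=7/2$ is the square of a rational number, which is false. By
Proposition~\ref{P:13}, $V$ is of type 2-22. \qed
\end{parag}

\section{Examples}\label{S:ex}

\begin{example}[\#8 and \#10]
By \cite[Table~3]{DS}, $\alpha(S)$ equals $2$ and $3$ respectively, and drops to
$1$ on a general deformation of $(S,L)$. So \cite[Thm.~5.2]{DS} does not apply.
Nevertheless $\P$ deforms along every deformation of $(S,L)$, by
Theorem~\ref{T:ext}, and for a general one the threefold becomes $Q$, respectively
$V_5$. The second component of $\Def(\P)$ deforms a single edge. It consists of the
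hypersurfaces $uv=f$ of degree $10$ in $\P(1,1,3,5,9)$, respectively of degree $5$
in $\P(1,1,1,2,4)$.
\end{example}

\begin{example}[\#14]
Each of the three singular edges of $\P(1,6,14,21)$ can be smoothed at its general
point, by the corresponding family of hypersurfaces $uv=f$. The edges $xw$ and $xz$
meet at a point of type $\frac16(1,2,3)$, which is smoothable as a germ \cite{BRS}.
But the only coefficients along these two edges which are regular on $\P$ are
$b_1$, $d_1$ and $e_1$, and they satisfy $b_1d_1=b_1e_1=0$. Hence every
one-parameter deformation of $\P$ keeps either the curve of $A_1$ points or the
curve of $A_2$ points.
\end{example}

\end{document}
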